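# Robinson's root-counting conjecture: a counterexample, and a proof for abelian defect groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$ and a prime $p$, let $\Psi(g)$ be the number of $|G|_p$-th roots of $g$. Robinson conjectured that $\Psi$ is always a character, and moreover the character of a projective module. We disprove both statements with a solvable group of order $11664$ and $p=2$. The failure occurs in a block with defect group $Q_8$. This is as small as possible: for every prime, we prove the conjecture for all blocks with abelian defect groups. The proofs use neither a computer nor the classification of finite simple groups.

## 1. Introduction

Let $G$ be a finite group and $p$ a prime. Write $g=g_pg_{p'}$ for the decomposition of $g\in G$ into its $p$-part and $p'$-part, and put

$$\Psi_{p,G}(y)=|\{g\in G: g_{p'}=y\}|.$$

This function vanishes on $p$-singular elements. At a $p$-regular element $y$, it counts the $p$-elements of $C_G(y)$. Equivalently, $\Psi_{p,G}(y)$ is the number of solutions of $g^{|G|_p}=y$. It is a generalized character, denoted $\Psi_{1,p,G}$ in [R1].

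**Conjecture (Robinson [R1]).** *$\Psi_{p,G}$ is always a character, and it is afforded by a projective module over a splitting $p$-adic valuation ring.*

### Previous results

Scharf's theorem [Sc] shows that $\Psi_{p,S_n}$ is a character. Robinson [R1] proved the full conjecture in several cases, including:

- groups with $G=O_{p,p',p}(G)$;
- groups of Lie type in characteristic $p$, where $\Psi_{p,G}$ is the square of the Steinberg character;
- $\mathrm{SL}_2(q)$ and $\mathrm{PSL}_2(q)$, for all $p$.

He also studied the component $\Psi^b_{p,G}$ in a $p$-block $b$, and proved that it is projective when $b$ has one simple module. When the centralizer of every non-identity $p$-element has a normal $p$-complement, he proved that $\Psi_{p,G}$ is a character and that its non-principal block components are projective [R1, Theorems 4.1, 7.1, 7.3].

The conjecture is restated in [R2] (October 2026), in connection with Alperin's weight conjecture. To my knowledge, it was open both for solvable groups and for groups with abelian Sylow $p$-subgroups. Robinson also asked whether the analogous function $\Psi_{\pi,G}$, for a set of primes $\pi$, is always a character [R1, §8].

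### New results

**Theorem A.** *There is a solvable group $G=3^{1+4}\rtimes(\mathrm{SL}_2(3)\circ C_4)$ of order $11664$, with an irreducible character $\chi$ of degree $18$, such that*

$$[\Psi_{2,G},\chi]=-1 .$$

*The $2$-block containing $\chi$ has defect group $Q_8$.*

Thus both parts of the conjecture are false, and the question about $\Psi_{\pi,G}$ has a negative answer.

**Theorem B.** *Let $p$ be any prime, and let $b$ be a $p$-block of a finite group $G$ with abelian defect groups. Then $\Psi^b_{p,G}$ is the character of a (possibly zero) projective module. In particular, Robinson's conjecture holds whenever $G$ has abelian Sylow $p$-subgroups.*

We prove Theorem B through a formula (Theorem 5) that expresses each multiplicity as a sum of dimensions. We do not decide whether counterexamples exist for odd $p$. Our example also does not affect the weaker conjecture on the truncated conjugation character, which Robinson and Schroeder proved for $\pi$-separable groups [R1, Sch].

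### Method

The starting point is Sambale's treatment of Frobenius–Schur indicators in real $2$-blocks [Sa], which builds on work of Gow [G] and Murray. Two ideas come from there.

1. On $p$-regular elements, a root-counting function is the Brauer character of a conjugation action [Sa, Lemma 7].
2. One can extend a group by an automorphism inverting a central subgroup of order $3$ [Sa, Proposition 3]. The indicators of the resulting block then depend only on the outer coset.

We apply these ideas to $|G|_p$-th roots instead of square roots. For Theorem A, Sambale's direct factor $C_3$ is replaced by the centre of an extraspecial group. For Theorem B, the problem is generalized to arbitrary cosets, where it becomes compatible with induction.

### Notation

Let $k$ be an algebraically closed field of characteristic $p$. All modules are finite-dimensional. For a $p'$-element $y$ acting on a $k$-space $V$, we write $\operatorname{tr}(y\mid V)$ for the value of the Brauer character. Put

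$$m_G(V)=\frac1{|G|}\sum_{g\in G}\operatorname{tr}(g_{p'}\mid V).$$

The definition of $\Psi_{p,G}$ and the orthogonality relations give

$$[\Psi_{p,G},\chi]=\frac1{|G|}\sum_{g\in G}\chi(g_{p'}),\qquad \Psi^b_{p,G}=\sum_V m_G(V)\,\Phi_V. \tag{1}$$

Here $\chi$ is any character, $V$ runs over the simple modules in $b$, and $\Phi_V$ is the corresponding projective indecomposable character.

## 2. The counterexample

### 2.1. A character of degree 3

Let $S=\mathrm{SL}_2(3)$. Let $E=\mathbb F_3^2\times\mathbb F_3$, with multiplication

$$(u,a)(v,b)=(u+v,\ a+b+\det(u,v)).$$

This is the extraspecial group of order $27$ and exponent $3$, and $S$ acts on it through the first coordinate. The next lemma is a standard fact about the Weil representation. We include a proof because a sign matters.

**Lemma 1.** *The group $E\rtimes S$ has a character $\omega$ of degree $3$, faithful and irreducible on $E$, such that $\omega(y)^2=-3$ for every $y\in S$ of order $3$.*

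*Proof.* A faithful irreducible character of $E$ has degree $3$ and vanishes outside $Z(E)$, so it is $S$-invariant. Since $S$ has trivial Schur multiplier, it extends to a character $\omega$ of $E\rtimes S$ [I, Theorem 11.7].

Fix $y\in S$ of order $3$, and let $\zeta$ be a primitive cube root of unity. The element $y$ centralizes some $e=(u,0)$ with $u\ne0$. In a representation affording $\omega$, the eigenvalues of $e$ are $1,\zeta,\zeta^2$. Hence $y$ is diagonal in an eigenbasis of $e$.

If the eigenvalues of $y$ were all equal or all distinct, then $y$ would act as a scalar multiple of $1$, $e$ or $e^{-1}$. It would then induce an inner automorphism of $E$, which it does not. So exactly two eigenvalues coincide, and

$$\omega(y)=\zeta^j(1+2\zeta^{\pm1})=\pm\zeta^j\sqrt{-3}$$

for some $j$. After multiplying $\omega$ by a linear character of $S/Q_8\cong C_3$, we may assume $j=0$. Every element of order $3$ in $S$ is conjugate to $y$ or $y^{-1}$, and the lemma follows. ∎

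### 2.2. The group

Let $N$ be the central product of two copies of $E$. Its elements are triples $(u_1,u_2,a)\in\mathbb F_3^2\times\mathbb F_3^2\times\mathbb F_3$. They are multiplied as in $E$, using the nondegenerate alternating form

$$\langle (u_1,u_2),(v_1,v_2)\rangle=\det(u_1,v_1)+\det(u_2,v_2).$$

Put $Z=Z(N)\cong C_3$. Let $S$ act diagonally on $N$, and put $H=N\rtimes S$. The tensor product of two copies of the representation in Lemma 1 affords a character $\theta\in\operatorname{Irr}(H)$ with the following properties:

- $\theta(1)=9$, and $\theta$ vanishes on $N\setminus Z$;
- $\theta(zh)=\lambda(z)\theta(h)$ for $z\in Z$ and $h\in H$, where $\lambda\ne1_Z$ is linear;
- $\theta(y)=-3$ for every $y\in S$ of order $3$.

Define

$$\sigma(u_1,u_2,a)=(u_1+u_2,\ u_1-u_2,\ -a).$$

On $N/Z$, this map multiplies the form by $2=-1$. So $\sigma$ is an automorphism of $N$ inverting $Z$. It commutes with $S$, and $\sigma^2$ is the automorphism induced by $-1\in S$. Thus $K=S\langle\sigma\rangle\le\operatorname{Aut}(N)$ is a central product $\mathrm{SL}_2(3)\circ C_4$ of order $48$. Put

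$$G=N\rtimes K,\qquad \chi=\theta^G.$$

Then $|G|=3^5\cdot48=11664$. The inertia group of $\lambda$ is $H$, so $\chi$ is irreducible of degree $18$.

As $\theta(1)$ is odd, the $2$-block of $H$ containing $\theta$ has the Sylow subgroup $Q_8$ as a defect group. By the Fong–Reynolds theorem [N, Theorem 9.14], so does the block of $G$ containing $\chi$.

### 2.3. Proof of Theorem A

We evaluate the first sum in (1). For $z\in Z$ and $h\in H$ we have $(zh)_{2'}=zh_{2'}$. Since $\chi_H=\theta+\theta^\sigma$ and $\lambda\neq1_Z$, the elements of $H$ contribute $0$ in total.

If $g\notin H$, then $g_{2'}\in H$ and

$$\chi(g_{2'})=\theta(g_{2'})+\theta^g(g_{2'})=2\theta(g_{2'}).$$

Therefore

$$[\Psi_{2,G},\chi]=\frac1{24}\sum_{s\in S}w(s),\qquad\text{where}\quad w(s)=\frac1{|N|}\sum_{g\in Ns\sigma}\theta(g_{2'}).$$

*Case 1: $s=\varepsilon y$ with $\varepsilon=\pm1$ and $y^3=1$.* The $2$-part of $s\sigma$ is $\varepsilon\sigma$, and its $2'$-part is $y$. The element $\varepsilon\sigma$ inverts $Z$, and its square inverts $N/Z$. Hence $C_N(s\sigma)=1$, so the $N$-conjugates of $s\sigma$ fill the coset $Ns\sigma$. Thus $w(s)=\theta(y)$.

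*Case 2: $s$ has order $4$.* Then $t=s\sigma$ is an involution that negates the form on $N/Z=\mathbb F_3^4$. Both eigenspaces of $t$ are therefore totally isotropic, so each has dimension $2$. As $t$ inverts $Z$, the group $C=C_N(t)$ has order $9$ and $C\cap Z=1$.

By Sylow's theorem in $N\langle t\rangle$, the $2$-part of every element of $Nt$ is $N$-conjugate to $t$. So $Nt$ is the disjoint union of the $N$-conjugates of $Ct$. Thus

$$w(s)=\frac19\sum_{c\in C}\theta(c)=\frac{\theta(1)}9=1.$$

These cases cover all of $S$:

| order of $s$ | number of elements | $w(s)$ |
|---|---|---|
| $1$ or $2$ | $2$ | $9$ |
| $3$ or $6$ | $16$ | $-3$ |
| $4$ | $6$ | $1$ |

Hence

$$[\Psi_{2,G},\chi]=\frac{18-48+6}{24}=-1. \qquad ∎$$

The Sylow $2$-subgroups of $G$ have exponent $4$. So Theorem A says that the fourth Frobenius–Schur indicator $|G|^{-1}\sum_g\chi(g^4)$ equals $-1$.

**Corollary 2.** *For every $n\ge0$ there is a solvable group $\Gamma$ with only one $2$-block, and a character $\xi\in\operatorname{Irr}(\Gamma)$, such that $[\Psi_{2,\Gamma},\xi]=-2^n$.*

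*Proof.* Let $\Gamma=(C_2\wr G)\times D_8^{\,n}$, using the regular wreath product. The subgroup $O_2(\Gamma)$ contains its own centralizer, so $\Gamma$ has one $2$-block. Let $\xi$ be the product of the inflation of $\chi$ with an irreducible character of $D_8^{\,n}$ of degree $2^n$. Now apply (1). ∎

In particular, the multiplicities are unbounded below, and the conjecture also fails for principal blocks.

## 3. Preliminaries for Theorem B

From now on $p$ and $G$ are arbitrary. If a normal subgroup $Q$ of a group $N$ acts trivially on a $kN$-module $M$, we write

$$\operatorname{Tr}_Q^N M=\Big(\sum_{n\in N/Q}n\Big)M.$$

We use the following standard facts.

**(F1) Green's theory** [CR, §19]. For a $p$-group $P$, induction from a subgroup preserves indecomposability and vertices. An indecomposable $kP$-module with vertex $R$ and source $W$ is isomorphic to $\operatorname{Ind}_R^PW$. Its vertex–source pairs form one $P$-orbit.

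**(F2) Glauberman's lemma** [I, Lemma 13.8]. If a $p'$-group $Y$ acts compatibly on a $p$-group $P$ and on a transitive $P$-set, then $Y$ fixes a point of that set. In particular, taking $Y$-fixed points is exact on abelian $p$-groups.

**(F3) Conlon's induction theorem** [C; CR, §80]. In the rational Green ring of $kT$, the trivial module is a linear combination of modules $\operatorname{Ind}_H^Tk$. Here $H=P\rtimes Y$, with $P$ a $p$-group and $Y$ a cyclic $p'$-group. Consequently every $kT$-module $V$ is a rational linear combination of the modules $\operatorname{Ind}_H^T(V|_H)$.

**(F4)** Suppose that $N/Q$ acts on $M=\bigoplus_iM_i$ and permutes the summands transitively. Let $N_i$ be the stabilizer of $i$. Then projection onto $M_i$ maps $\operatorname{Tr}_Q^NM$ isomorphically onto $\operatorname{Tr}_Q^{N_i}M_i$. This follows from transitivity of the relative trace.

**Lemma 3.** *Let a cyclic $p'$-group $Y$ act on a $p$-group $P$, and let $X$ be an indecomposable $k[PY]$-module.*

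*(a) For some $Y_0\le Y$, the module $X$ is induced from a $k[PY_0]$-module whose restriction to $P$ is indecomposable.*

*(b) If $X|_P$ is indecomposable, then $X\cong\operatorname{Ind}_{RY}^{PY}W$ for some $Y$-invariant vertex $R$ of $X$ and some $k[RY]$-module $W$.*

*Proof.* First let $M$ be an indecomposable module for a $p$-group $R$, invariant under a cyclic group $\langle y\rangle$ of order $n$ prime to $p$. Choose a linear bijection $\tau$ of $M$ with $\tau(rm)={}^yr\,\tau(m)$. Then $\tau^n$ is an automorphism of $M$, so it has a single eigenvalue. Hence it has an $n$-th root $\rho\in k[\tau^n]$. Letting $y$ act as $\tau\rho^{-1}$ extends $M$ to an $R\langle y\rangle$-module $W$. Moreover,

$$\operatorname{Ind}_R^{R\langle y\rangle}M\cong\bigoplus_\lambda W\otimes\lambda,$$

where $\lambda$ runs over the one-dimensional $k\langle y\rangle$-modules.

(a) The module $X$ is a summand of $\operatorname{Ind}_P^{PY}M$ for some indecomposable $kP$-module $M$. Let $Y_0$ be the stabilizer of the isomorphism type of $M$, and let $W$ extend $M$ to $PY_0$. Each $\operatorname{Ind}_{PY_0}^{PY}(W\otimes\lambda)$ is indecomposable, because its restriction to $P$ is the sum of the distinct $Y$-conjugates of $M$, each occurring once. So $X$ is one of these modules.

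(b) By (F1) and (F2), $X|_P$ has a $Y$-invariant vertex–source pair $(R,M)$. Let $W$ extend $M$ to $RY$. Then $X$ is a summand of

$$\operatorname{Ind}_P^{PY}(X|_P)\cong\bigoplus_\lambda\operatorname{Ind}_{RY}^{PY}(W\otimes\lambda).$$

Each term restricts to $X|_P$, so it is indecomposable. Hence $X$ is one of them. ∎

We call $X$ **stable** if $X|_P$ is indecomposable. If $X$ is not stable, then by (a) it is a direct sum of $P$-submodules that a generator of $Y$ permutes without fixed points.

## 4. An identity for abelian $p$-groups

In this section $A$ is an abelian $p$-group and $\sigma$ is an automorphism of $A$. The aim is Proposition 4, which writes the Brauer character of a module as a sum of relative traces. To prove it, we restrict the module to successively larger subgroups and sort its pieces by their vertices.

### 4.1. Extracting the part with a given vertex

Let $F$ be a $k$-linear functor from $kA$-modules to finite-dimensional vector spaces. For an indecomposable $kA$-module $W$, put $J=J(\operatorname{End}_{kA}W)$ and

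$$\operatorname{gr}F(W)=\bigoplus_{i\ge0}J^iF(W)/J^{i+1}F(W).$$

Let $\overline{\operatorname{Hom}}(W,V)$ be the quotient of $\operatorname{Hom}_{kA}(W,V)$ by the subspace of maps that are not split injective. This is the usual multiplicity space of $W$ in $V$, as in Puig's theory [T]. For $Q\le A$ define

$$F[Q](V)=\bigoplus_W\overline{\operatorname{Hom}}(W,V)\otimes_k\operatorname{gr}F(W), \tag{2}$$

where $W$ runs over the isomorphism types of indecomposable $kA$-modules with vertex $Q$.

An automorphism of $W$ acts on the two tensor factors by mutually inverse scalars. So (2) is canonically independent of the choice of representatives $W$. The $k$-linear functor $F[Q]$ has two further properties.

**(P1)** If $V$ is indecomposable with vertex $Q$, then $F[Q](V)$ is canonically $\operatorname{gr}F(V)$. If $V$ is indecomposable with any other vertex, then $F[Q](V)=0$.

**(P2)** Multiplication by $a\in A$ on $V$ induces the identity on $F[Q](V)$. Indeed, for $f\colon W\to V$, the map $(a-1)f=f(a-1)$ is not split injective.

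### 4.2. The functors $U_Q$

For a $\sigma$-invariant subgroup $Q\le A$, put

$$Z_A(Q)=\{a\in A:\sigma(a)a^{-1}\in Q\}.$$

Every subgroup between $Q$ and $Z_A(Q)$ is $\sigma$-invariant.

A **chain** is a sequence $\mathbf Q=(1=Q_0<Q_1<\dots<Q_n)$ of $\sigma$-invariant subgroups such that $\sigma$ acts trivially on each $Q_i/Q_{i-1}$. For $n\geq 1$, let $\mathbf Q^-$ be the chain with the last term removed.

We define functors $F^A_{\mathbf Q}$ on $kA$-modules recursively. For $n=0$, take the forgetful functor. For $n\ge1$, put

$$F^A_{\mathbf Q}(V)=F^{A'}_{\mathbf Q^-}[Q_n](V|_{A'}),\qquad A'=Z_A(Q_{n-1}).$$

Note that $F^A_{\mathbf Q}(V)=F^B_{\mathbf Q}(V|_B)$ for $B=Z_A(Q_n)$.

For a $\sigma$-invariant subgroup $Q$, define

$$U_Q(V)=U_{Q,\sigma}(V)=\bigoplus_{\mathbf Q\text{ ending in }Q}F^Q_{\mathbf Q}(V|_Q).$$

This depends only on $Q$, $\sigma|_Q$ and $V|_Q$, and not on $A$. Each summand is a functor of the form $F[Q]$ on $kQ$-modules. This includes the forgetful functor when $Q=1$. Hence:

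**(P3)** $Q$ acts trivially on $U_Q(V)$, and $U_Q$ vanishes on modules induced from proper subgroups of $Q$.

**Symmetry.** These constructions involve no choices, so isomorphisms transport them. Precisely, let $\alpha\colon A\to\tilde A$ be a group isomorphism carrying $\sigma$ and the relevant subgroups to corresponding data for $\tilde A$. Let $g\colon V\to\tilde V$ be a linear bijection with $g(av)=\alpha(a)g(v)$. Then $g$ induces bijections between the corresponding spaces above. They are compatible with composition and with module homomorphisms. When $\alpha$ is the identity, they are the maps given by functoriality.

In particular, let a $p'$-group $Y=\langle y\rangle$ act on $A$, commuting with $\sigma$. Let $F$ be one of our functors, built from $y$-invariant subgroups. Then $y$ acts on $F(X)$ for every $k[AY]$-module $X$, and the following holds.

**(P4)** If $X$ is a direct sum of $A$-submodules that $y$ permutes without fixed points, then $\operatorname{tr}(y\mid F(X))=0$. If $X$ is stable with vertex $Q$, then $Q$ is $y$-invariant and

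$$\operatorname{tr}(y\mid F[Q](X))=\operatorname{tr}(y\mid F(X)).$$

The first assertion follows from additivity. The second follows from (P1), since $y$ preserves the filtration defining $\operatorname{gr}F(X)$.

### 4.3. The identity

**Proposition 4.** *Let the $p'$-group $Y=\langle y\rangle$ act on $A$, commuting with $\sigma$. For every $k[AY]$-module $V$,*

$$\operatorname{tr}(y\mid V)=\sum_Q|C_{Z_A(Q)/Q}(y)|\ \operatorname{tr}\big(y\mid \operatorname{Tr}_Q^{Z_A(Q)}U_Q(V)\big),$$

*where $Q$ runs over the subgroups of $A$ invariant under both $\sigma$ and $y$.*

*Proof.* **Step 1: induced modules.** Let $Q\le A$ be invariant under $\sigma$ and $y$. Let $\mathbf Q$ be a $y$-invariant chain contained in $Q$, and let $X$ be a $k[QY]$-module. We claim that

$$\operatorname{tr}\big(y\mid F^A_{\mathbf Q}(\operatorname{Ind}_{QY}^{AY}X)\big)=|C_{A/Q}(y)|\ \operatorname{tr}\big(y\mid F^Q_{\mathbf Q}(X)\big). \tag{3}$$

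We use induction on the length $n$ of $\mathbf Q$, for all $A$ and $Q$ at once. For $n=0$, this is the induced character formula, since $y$-fixed cosets have $y$-fixed representatives by (F2).

Let $n\ge1$. Put $A'=Z_A(Q_{n-1})$ and $Q'=Q\cap A'=Z_Q(Q_{n-1})$. As an $A'$-module, $\operatorname{Ind}_{QY}^{AY}X$ is a direct sum of pieces indexed by $A/A'Q$, and $y$ permutes these pieces. Multiplication by a $y$-fixed coset representative identifies each $y$-fixed piece with $\operatorname{Ind}_{Q'Y}^{A'Y}(X|_{Q'Y})$.

Decompose $X|_{Q'Y}$ into indecomposables, and let $X'$ be the sum of the stable summands with vertex $Q_n$. By (F1), induction to $A'Y$ takes a stable summand to a stable module with the same vertex. It takes a non-stable summand to a sum of $A'$-submodules permuted without fixed points. So by (P1) and (P4), the left side of (3) equals

$$|C_{A/A'Q}(y)|\ \operatorname{tr}\big(y\mid F^{A'}_{\mathbf Q^-}(\operatorname{Ind}_{Q'Y}^{A'Y}X')\big).$$

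By the inductive hypothesis, this is

$$|C_{A/A'Q}(y)|\,|C_{A'/Q'}(y)|\ \operatorname{tr}\big(y\mid F^{Q'}_{\mathbf Q^-}(X')\big).$$

The product of the two orders is $|C_{A/Q}(y)|$, by (F2). The last trace is $\operatorname{tr}(y\mid F^Q_{\mathbf Q}(X))$, again by (P1) and (P4). This proves (3).

**Step 2: telescoping.** Let $\mathbf Q$ be a $y$-invariant chain with last term $Q$, and put $B=Z_A(Q)$. Suppose that $X$ is an indecomposable $kB$-module with $F^B_{\mathbf Q}(X)\ne0$. Then some restriction of $X$ has a summand with vertex $Q$, so the vertex of $X$ contains $Q$. Decomposing $V|_{BY}$ and using (P1) and (P4), we obtain

$$\operatorname{tr}\big(y\mid F^A_{\mathbf Q}(V)\big)=\sum_{R}\operatorname{tr}\big(y\mid F^B_{\mathbf Q}[R](V|_B)\big),$$

where $R$ runs over the $y$-invariant subgroups with $Q\le R\le B$.

For $R>Q$, the term on the right is $\operatorname{tr}(y\mid F^A_{(\mathbf Q,R)}(V))$. Every $y$-invariant chain of positive length arises exactly once as such an extension $(\mathbf Q,R)$. Summing over all $y$-invariant chains and cancelling gives

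$$\operatorname{tr}(y\mid V)=\sum_{\mathbf Q}\operatorname{tr}\big(y\mid F^B_{\mathbf Q}[Q](V|_B)\big). \tag{4}$$

In each term, $Q$ is the last term of $\mathbf Q$ and $B=Z_A(Q)$.

**Step 3: relative traces.** Fix $Q$ invariant under $\sigma$ and $y$, and put $B=Z_A(Q)$. By (4), it remains to show that every indecomposable $k[BY]$-module $X$ satisfies

$$\sum_{\mathbf Q}\operatorname{tr}\big(y\mid F^B_{\mathbf Q}[Q](X)\big)=|C_{B/Q}(y)|\ \operatorname{tr}\big(y\mid\operatorname{Tr}_Q^BU_Q(X)\big), \tag{5}$$

where $\mathbf Q$ runs over the $y$-invariant chains ending in $Q$. If $X$ is not stable, both sides vanish by additivity, as in (P4).

Suppose that $X$ is stable with vertex $Q$. By Lemma 3(b), $X=\operatorname{Ind}_{QY}^{BY}W$ for some $W$. By (P4) and (3), the left side of (5) is $|C_{B/Q}(y)|\operatorname{tr}(y\mid U_Q(W))$. Here we use that the chains not fixed by $y$ contribute nothing to the trace on $U_Q(W)$. On the other hand,

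$$U_Q(X)=\bigoplus_{a\in B/Q}aU_Q(W).$$

So (F4) gives a $Y$-isomorphism $\operatorname{Tr}_Q^BU_Q(X)\cong U_Q(W)$, and (5) follows.

Finally, suppose that $X$ is stable with vertex different from $Q$. The left side of (5) is zero by (P1). We show that $\operatorname{Tr}_Q^BU_Q(X)=0$.

Since $B$ centralizes $Q$, it acts on $U_Q(X)$ through the first tensor factors in (2). So it suffices to prove that $\operatorname{Tr}_Q^BM=0$ for $M=\overline{\operatorname{Hom}}(W,X|_Q)$, where $W$ is an indecomposable $kQ$-module with vertex $Q$.

Suppose not. Then $M$ has a nonzero free $k[B/Q]$-summand. The projection onto it is a relative trace $\sum_{a\in B/Q}a\beta a^{-1}$, with $\beta\in\operatorname{End}_k(M)$. The natural algebra map $\operatorname{End}_{kQ}(X)\to\operatorname{End}_k(M)$ is surjective, so $\beta$ has a lift $\hat\beta$. The element

$$\sum_{a\in B/Q}a\hat\beta a^{-1}\in\operatorname{End}_{kB}(X)$$

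is not nilpotent. It is therefore invertible, because $X|_B$ is indecomposable. By Higman's criterion, $X|_B$ is relatively $Q$-projective. Since $M\ne0$, the module $W$ is a summand of $X|_Q$. So the vertex of $X$ is exactly $Q$, a contradiction. ∎

## 5. Proof of Theorem B

### 5.1. Twisted cosets

A **twisted coset** in $G$ is a subset $C=Tx$, where $T\le G$ and $x$ is a $p$-element normalizing $T$. The subgroup $T$ is determined by $C$. It acts by conjugation on the set $C_p$ of $p$-elements of $C$. Let $\pi_C$ be the permutation character of this action. For a $kT$-module $V$, put

$$m_C(V)=\frac1{|T|}\sum_{\substack{y\in T\\ y\ p\text{-regular}}}\pi_C(y)\operatorname{tr}(y\mid V).$$

For $C=T=G$, this is the number $m_G(V)$ in (1).

Let $\mathcal A(C)$ be the set of twisted cosets $c=Qz\subseteq C$ in which $Q$ is an abelian $p$-group. For such a coset we have $Q\le T$ and $c\subseteq C_p$. All elements of $c$ induce the same automorphism $\sigma_c$ of $Q$. Put

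$$U_c(V)=U_{Q,\sigma_c}(V).$$

By the symmetry described in §4.2, each $t\in T$ induces an isomorphism $U_c(V)\to U_{tct^{-1}}(V)$. In particular, the stabilizer $N_T(c)$ acts on $U_c(V)$. Its normal subgroup $Q$ acts trivially, by (P3). Define the non-negative integer

$$f_C(V)=\sum_{c=Qz}\dim\operatorname{Tr}_Q^{N_T(c)}U_c(V),$$

where $c$ runs over representatives of the $T$-orbits on $\mathcal A(C)$.

**Theorem 5.** *If every indecomposable summand of the $kT$-module $V$ has abelian vertices, then $m_C(V)=f_C(V)$.*

This implies Theorem B. Indeed, a simple module $V$ in a block with abelian defect groups has abelian vertices. So $m_G(V)=f_G(V)$ is a non-negative integer, and (1) shows that $\Psi^b_{p,G}$ is projective.

Both $m_C$ and $f_C$ are additive on direct sums. We show that they obey the same induction formula, and then compare them in a base case.

### 5.2. Induction

Let $S\le T$. For $z\in C_p$, let

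$$S_z=\bigcap_i z^iSz^{-i}.$$

This is the largest subgroup of $S$ normalized by $z$. Let $\mathcal D$ be the set of twisted cosets $S_zz$ with $z\in C_p$. Grouping elements in this way is a classical device in proofs of Frobenius' theorem; compare [B].

**Lemma 6.** *For every $kS$-module $X$,*

$$m_C(\operatorname{Ind}_S^TX)=\sum_Dm_D(X|_{S_z}),\qquad f_C(\operatorname{Ind}_S^TX)=\sum_Df_D(X|_{S_z}),$$

*where $D=S_zz$ runs over representatives of the $S$-orbits on $\mathcal D$.*

*Proof.* Let $D=S_zz$, and let $z'\in D$ be a $p$-element. Then $z'$ normalizes $S_z$, so $S_z\le S_{z'}$. Hence $z\in S_{z'}z'$, and by symmetry $S_z=S_{z'}$. Thus the sets $D_p$, for $D\in\mathcal D$, partition $C_p$.

Next we show that $N_S(D)=S_z$. The inclusion $S_z\le N_S(D)$ is clear. If $s\in N_S(D)$, then $szs^{-1}\in S_zz$, so

$$zs^{-1}z^{-1}\in s^{-1}S_z\subseteq N_S(D).$$

Thus $z$ normalizes $N_S(D)$, which forces $N_S(D)\le S_z$.

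It follows that $\pi_C|_S=\sum_D\operatorname{Ind}_{S_z}^S\pi_D$. The first formula now follows from Frobenius reciprocity.

For the second, write $V=\operatorname{Ind}_S^TX=\bigoplus_{tS}t\otimes X$, and let $c=Qz\in\mathcal A(C)$. A nontrivial $Q$-orbit on $T/S$ gives a summand of $V|_Q$ induced from a proper subgroup. So by (P3),

$$U_c(V)=\bigoplus_{tS:\ Q\le tSt^{-1}}U_c(t\otimes X).$$

By (F4), $f_C(V)$ is therefore a sum over the $T$-orbits of pairs $(c,tS)$ with $Q\le tSt^{-1}$. Choosing representatives with $t=1$ gives

$$f_C(V)=\sum_c\dim\operatorname{Tr}_Q^{N_S(c)}U_c(X),$$

where $c=Qz$ runs over the $S$-orbits of members of $\mathcal A(C)$ with $Q\le S$.

For such a coset we have $Q\le S_z$. So $c$ lies in exactly one $D\in\mathcal D$, namely $D=S_zz$, and $N_S(c)\le N_S(D)=S_z$. Conversely, every member of $\mathcal A(D)$ is of this kind. Grouping the terms according to $D$ gives the second formula. ∎

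### 5.3. The base case

**Lemma 7.** *If $T$ has a normal abelian Sylow $p$-subgroup $A$, then $m_C(V)=f_C(V)$ for every $kT$-module $V$.*

*Proof.* The element $x$ normalizes $A$. By Sylow's theorem in $T\langle x\rangle/A$, the set $C_p$ is the disjoint union of the $T$-conjugates of $Ax$. Each member of $\mathcal A(C)$ lies in exactly one of these conjugates. So replacing $T$ by $N_T(Ax)$, and $V$ by its restriction, changes neither $m_C(V)$ nor $f_C(V)$. We may thus assume that $C_p=Ax$.

Write $T=A\rtimes L$, and let $\sigma$ be the automorphism of $A$ induced by $x$. Each $y\in L$ stabilizes $Ax$, so its action on $A$ commutes with $\sigma$. By (F2), $y$ fixes an element of $Ax$. Hence

$$\pi_C(y)=|C_A(y)|=(1_L)^T(y).$$

Every $p$-regular element of $T$ is conjugate into $L$. So Frobenius reciprocity gives

$$m_C(V)=\frac1{|L|}\sum_{y\in L}\operatorname{tr}(y\mid V). \tag{6}$$

For a $\sigma$-invariant subgroup $Q\le A$, let $\Omega_Q=\{Qz:z\in Ax\}$. These sets partition $\mathcal A(C)$. Consider the $kL$-module

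$$\mathcal W=\bigoplus_Q\operatorname{Tr}_Q^A\Big(\bigoplus_{c\in\Omega_Q}U_c(V)\Big).$$

We have $N_T(Q)=AN_L(Q)$, and for the $p'$-group $N_L(Q)$ the image of the trace is the space of fixed points. So (F4) gives

$$f_C(V)=\dim\mathcal W^L=\frac1{|L|}\sum_{y\in L}\operatorname{tr}(y\mid\mathcal W). \tag{7}$$

Fix $y\in L$. Only $y$-invariant subgroups $Q$ contribute to $\operatorname{tr}(y\mid\mathcal W)$. For such a $Q$, the action of $A$ on $\Omega_Q$ is given by

$$a(Qz)a^{-1}=Q\,a\sigma(a)^{-1}z .$$

Thus every stabilizer equals $Z_A(Q)$. Using a $y$-fixed element of $Ax$ as base point, we identify the set of orbits $y$-equivariantly with the cokernel of $\sigma-1$ on $A/Q$.

By (F2), the kernel and cokernel of $\sigma-1$ have equally many $y$-fixed points. So there are exactly $|C_{Z_A(Q)/Q}(y)|$ orbits invariant under $y$. Each contains a $y$-fixed coset, again by (F2). By (F4), each of these orbits contributes

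$$\operatorname{tr}\big(y\mid\operatorname{Tr}_Q^{Z_A(Q)}U_Q(V)\big)$$

to $\operatorname{tr}(y\mid\mathcal W)$.

Proposition 4 now gives $\operatorname{tr}(y\mid\mathcal W)=\operatorname{tr}(y\mid V)$. Comparing (6) with (7) completes the proof. ∎

### 5.4. Proof of Theorem 5

By (F3), $V$ is a rational linear combination, in the Green ring, of modules $\operatorname{Ind}_H^TX$. Here $H=P\rtimes Y$ as in (F3), and $X$ is an indecomposable summand of $V|_H$.

Each such $X$ has abelian vertices. By Lemma 3(a) and (b), it is induced from a subgroup $S=R\rtimes Y_0$ with $R$ abelian. Since $m_C$ and $f_C$ are additive, it suffices to compare them on modules induced from such subgroups $S$.

Every subgroup $S_z$ of $S$ has a normal abelian Sylow $p$-subgroup. So by Lemma 7, the two sums in Lemma 6 agree term by term. This proves Theorem 5, and with it Theorem B. ∎

## References

[B] R. Brauer, *On a theorem of Frobenius*, Amer. Math. Monthly 76 (1969), 12–15.

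[C] S. B. Conlon, *Decompositions induced from the Burnside algebra*, J. Algebra 10 (1968), 102–122.

[CR] C. W. Curtis and I. Reiner, *Methods of Representation Theory*, Vols. I and II, Wiley, 1981 and 1987.

[G] R. Gow, *Real-valued and 2-rational group characters*, J. Algebra 61 (1979), 388–413.

[I] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[N] G. Navarro, *Characters and Blocks of Finite Groups*, Cambridge University Press, 1998.

[R1] G. R. Robinson, *A generalized character related to the local structure and representation theory of a finite group*, arXiv:2505.03976 (2025).

[R2] G. R. Robinson, *Elements of the Green ring related to Alperin's weight conjecture*, arXiv:2610.27988 (2026).

[Sa] B. Sambale, *Real blocks with dihedral defect groups revisited*, arXiv preprint, April 2023.

[Sc] T. Scharf, *Die Wurzelanzahlfunktion in symmetrischen Gruppen*, J. Algebra 139 (1991), 446–457.

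[Sch] C. A. Schroeder, *Refining invariants of finite groups with class functions*, arXiv:2609.26464 (2026).

[T] J. Thévenaz, *$G$-Algebras and Modular Representation Theory*, Oxford University Press, 1995.
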